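\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\arrows}{\hookrightarrow}
\newcommand{\notarrows}{\not\hookrightarrow}

\title{A Pigeonhole Proof of the Circus Tent Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Clemen, Heath, and Lavrov strengthened the Erd\H{o}s--Szekeres Theorem by determining the ordered graphs on $rs+1$ vertices in which every red-blue edge-coloring has a red monotone path with $r$ edges or a blue one with $s$ edges. These are the graphs that contain the circus tent graph $CT(r,s)$. We give a short proof of their theorem, in which the analysis of an online game is replaced by the pigeonhole principle, applied to a minimal vertex-labeling.

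The same argument gives a characterization for any number of colors.
\end{abstract}

\section{Introduction}

Among any $rs+1$ distinct numbers written in a row, some $r+1$ increase or some $s+1$ decrease. This is the Erd\H{o}s--Szekeres Theorem~\cite{ESz}. Seidenberg~\cite{Se} proved it by labeling each term with the lengths of the longest increasing and decreasing subsequences that end there, and noting that no label can repeat. His proof is naturally expressed in the language of ordered graphs.

Throughout, $r$ and $s$ are positive integers, $[a,b]$ is the set of integers $v$ with $a\le v\le b$, and $[n]=[1,n]$. An \emph{ordered graph} on $n$ vertices is a graph with vertex set $[n]$. A \emph{copy of $P_m$} in it is a monotone path with $m$ edges, that is, a path $v_0v_1\dots v_m$ with $v_0<v_1<\dots<v_m$. The notation $G\arrows(P_r,P_s)$ means that, however the edges of $G$ are colored red and blue, some copy of $P_r$ is red or some copy of $P_s$ is blue.

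Seidenberg's argument shows that $K_{rs+1}\arrows(P_r,P_s)$. Balogh, Clemen, Heath, and Lavrov~\cite{BCHL} found exactly which edges of $K_{rs+1}$ are needed for this.

\begin{defi}[\cite{BCHL}]\label{def:tent}
The \emph{circus tent graph} $CT(r,s)$ has vertex set $[rs+1]$. Two distinct vertices are adjacent when one of the following intervals contains them both:
\begin{align*}
&[k,\ kr-r+2] \quad\text{or}\quad [rs-kr+r,\ rs+2-k], &&\text{where } k\in[s];\\
&[k,\ ks-s+2] \quad\text{or}\quad [rs-ks+s,\ rs+2-k], &&\text{where } k\in[r].
\end{align*}
\end{defi}

\begin{theorem}[\cite{BCHL}]\label{thm:tent}
An ordered graph $G$ on $rs+1$ vertices satisfies $G\arrows(P_r,P_s)$ if and only if it contains every edge of $CT(r,s)$.
\end{theorem}

The harder half of Theorem~\ref{thm:tent} is that $CT(r,s)\arrows(P_r,P_s)$. The proof in~\cite{BCHL}, which is the only earlier one we know of, designs a strategy for Builder in an online Ramsey game. It then uses a counting lemma and separate claims about the early, middle, and late vertices to check that Builder stays inside $CT(r,s)$.

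Our proof uses no game. We take a Seidenberg-type labeling whose labels are as small as possible, and look at the first vertex where a label repeats. Counting the labels below and above one suitable label then locates an edge of $CT(r,s)$ that is missing from $G$. This argument is Lemma~\ref{lem:sufficient}.

Several ingredients come from earlier work. The translation between colorings and labelings (Lemma~\ref{lem:labels}) is standard; see Seidenberg~\cite{Se} and Moshkovitz and Shapira~\cite{MS}. The construction for the easier half (Lemma~\ref{lem:necessary}) is that of~\cite{BCHL}, stated for an arbitrary label so that no cases are needed. The two counts in Lemma~\ref{lem:sufficient} are the familiar bounds on an entry of a rectangular standard Young tableau, and the minimality argument is an analogue of the basic property of greedy vertex-colorings. Related uses of labels appear in the work of P\'erez-Gim\'enez, Pra\l{}at, and West~\cite{PPW}, whose Builder joins two vertices with equal labels, and of Dam\'asdi, Dong, Scheucher, and Zeng~\cite{DDSZ}, who extend a coloring by inserting a minimal missing label.

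The proof also applies to more colors. We write $G\arrows(P_{n_1},\dots,P_{n_t})$ if every coloring of $E(G)$ with colors $1,\dots,t$ has a copy of $P_{n_c}$ in color $c$ for some $c$.

\begin{theorem}\label{thm:multi}
Let $n_1,\dots,n_t$ be positive integers with product $n$. An ordered graph $G$ on $n+1$ vertices satisfies $G\arrows(P_{n_1},\dots,P_{n_t})$ if and only if, for every $(x_1,\dots,x_t)\in[n_1]\times\dots\times[n_t]$, the interval
\[
\Big[\,\prod_{c=1}^t x_c,\ \ n+2-\prod_{c=1}^t(n_c+1-x_c)\Big]
\]
is a clique of $G$.
\end{theorem}

Section~\ref{sec:tent} contains the complete proof of Theorem~\ref{thm:tent}, and Section~\ref{sec:multi} explains why it also proves Theorem~\ref{thm:multi}.

\section{Proof of the Circus Tent Theorem}\label{sec:tent}

Fix an ordered graph $G$ on $rs+1$ vertices. After introducing labelings in Subsection~\ref{sub:labels}, we prove the two directions of the theorem in Subsections~\ref{sub:necessary} and~\ref{sub:sufficient}. One elementary calculation is left for Subsection~\ref{sub:claim}.

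\subsection{Labels and intervals}\label{sub:labels}

A \emph{label} is an element of $L=[r]\times[s]$. We order labels coordinatewise: $(x,y)\preceq(x',y')$ if $x\le x'$ and $y\le y'$. A labeling $f\colon[rs+1]\to L$ is \emph{valid} for $G$ if
\[
f(v)\not\succeq f(w)\qquad\text{for every edge $vw$ of $G$ with $v<w$.}
\]
In other words, along each edge, read from left to right, some coordinate strictly increases.

\begin{lemma}\label{lem:labels}
We have $G\notarrows(P_r,P_s)$ if and only if $G$ has a valid labeling.
\end{lemma}

\begin{proof}
Given a coloring with no red $P_r$ and no blue $P_s$, let $f(v)=(x,y)$, where $x$ and $y$ count the vertices of the longest red and the longest blue monotone path ending at $v$. Then $f(v)\in L$. The first coordinate increases along red edges and the second along blue edges, so $f$ is valid.

Given a valid labeling, color an edge red if the first coordinate increases along it, and blue otherwise. The second coordinate increases along each blue edge. Hence red monotone paths have at most $r$ vertices, and blue ones have at most $s$.
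\end{proof}

For a label $p=(x,y)$, let
\[
d(p)=|\{q\in L:q\preceq p\}|=xy,\qquad
u(p)=|\{q\in L:q\succeq p\}|=(r+1-x)(s+1-y),
\]
and define the interval of vertices
\[
I(p)=[\,d(p),\ rs+2-u(p)\,].
\]

\begin{claim}\label{claim:intervals}
Two distinct vertices are adjacent in $CT(r,s)$ if and only if both lie in $I(p)$ for some label $p$.
\end{claim}

We verify this in Subsection~\ref{sub:claim}.

\subsection{The edges of the tent are necessary}\label{sub:necessary}

\begin{lemma}\label{lem:necessary}
If some $I(p)$ is not a clique of $G$, then $G$ has a valid labeling.
\end{lemma}

\begin{proof}
Let $i<j$ be nonadjacent vertices in $I(p)$, and give both the label $p$. List the other $rs-1$ labels in three groups: those below $p$, then those incomparable with $p$, then those above $p$. Order each group lexicographically. No label in this list is followed later by a smaller one. Assign the list to the other $rs-1$ vertices from left to right, and call the resulting labeling $f$.

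There are $d(p)-1\le i-1$ labels below $p$, so they all land to the left of $i$. There are $u(p)-1\le rs+1-j$ labels above $p$, so they all land to the right of $j$. Thus the only pair $v<w$ with $f(v)\succeq f(w)$ is $(v,w)=(i,j)$, which is not an edge.
\end{proof}

\subsection{The edges of the tent are sufficient}\label{sub:sufficient}

\begin{lemma}\label{lem:sufficient}
If $G$ has a valid labeling, then some $I(p)$ is not a clique of $G$.
\end{lemma}

\begin{proof}
Choose a valid labeling $f$ that minimizes the sum, over all vertices, of the coordinates of their labels. Then, for every vertex $v$,
\begin{equation}\label{eq:down}
\text{every label $q\preceq f(v)$ appears on one of the vertices $1,\dots,v$.}
\end{equation}
Indeed, let $w\le v$ be the first vertex with $f(w)\succeq q$, and lower its label to $q$. The labeling stays valid: no vertex before $w$ has a label $\succeq q$, and if $z>w$ is a neighbor of $w$, then $f(w)\not\succeq f(z)$ implies $q\not\succeq f(z)$. By minimality, $f(w)=q$.

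There are $rs+1$ vertices and only $rs$ labels, so there is a first vertex $j$ whose label has appeared before. Among the vertices $i<j$ with $f(i)\succeq f(j)$, choose one whose label $p=f(i)$ is maximal. Since $f$ is valid, $i$ and $j$ are not adjacent. We now count labels twice.
\begin{itemize}
\item By~\eqref{eq:down}, all $d(p)$ labels $q\preceq p$ appear on the vertices $1,\dots,i$. Hence $i\ge d(p)$.
\item The vertices $1,\dots,j-1$ have distinct labels. By the maximality of $p$, none of these is among the $u(p)-1$ labels strictly above $p$. Hence $j-1\le rs-(u(p)-1)$.
\end{itemize}
So $d(p)\le i<j\le rs+2-u(p)$, and $i,j$ are nonadjacent vertices of $I(p)$.
\end{proof}

By Lemmas~\ref{lem:labels}, \ref{lem:necessary}, and~\ref{lem:sufficient}, we have $G\arrows(P_r,P_s)$ exactly when every $I(p)$ is a clique of $G$. By Claim~\ref{claim:intervals}, this says that $G$ contains every edge of $CT(r,s)$, which is Theorem~\ref{thm:tent}.

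\subsection{Proof of Claim~\ref{claim:intervals}}\label{sub:claim}

\begin{proof}
The four families of intervals in Definition~\ref{def:tent} are, in order,
\[
I(1,k),\qquad I(r,s+1-k),\qquad I(k,1),\qquad I(r+1-k,s).
\]
These are the intervals of the labels on the boundary of the rectangle $L$. It remains to show that, for a label $p=(x,y)$ off the boundary, $I(p)$ lies inside one of them.

Transposing $L$ changes no interval. Rotating $L$ by a half-turn exchanges $d$ and $u$, and so reflects all intervals by $v\mapsto rs+2-v$. Both operations preserve the boundary, so we may assume that $r\le s$ and $y\le(s+1)/2$. Since $x<r$, we get $u(p)\ge 2(s+1-y)>s$, and therefore
\[
rs-u(p)\le(r-1)s.
\]
Also, $rs-u(p)$ counts the labels with first coordinate less than $x$ or second coordinate less than $y$, so
\[
rs-u(p)\le(x-1)s+(y-1)r\le(x+y-2)s\le(xy-1)s.
\]
Taking $k=\min\{r,xy\}$ gives $I(p)\subseteq[k,\,(k-1)s+2]=I(k,1)$.
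\end{proof}

\section{More Colors}\label{sec:multi}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Take $L=[n_1]\times\dots\times[n_t]$ with the coordinatewise order, and replace $rs$ by $n=|L|$. For $p=(x_1,\dots,x_t)$ we have $d(p)=\prod_c x_c$ and $u(p)=\prod_c(n_c+1-x_c)$, so the intervals in the theorem are the intervals $I(p)$.

Lemma~\ref{lem:labels} holds with one coordinate for each color. In one direction, coordinate $c$ of $f(v)$ counts the vertices of the longest monotone path of color $c$ ending at $v$. In the other, each edge is colored with the index of a coordinate that increases along it. The proofs of Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient} apply word for word, and the three lemmas together give the theorem.
\end{proof}

\section{Conclusion}

The proof explains the shape of the circus tent. There is one clique for each label $p$, and it consists of the positions at which $p$ can be used twice while leaving room for all smaller labels on the left and all larger labels on the right.

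It also avoids a faulty step in the arXiv version of~\cite{BCHL}. The proof of Claim~3.4 there, which concerns the case $r<s$, ends with the inequality $s+(r-1)(s-1)\le(r-1)s+1$, and this holds only when $s\le r$. We have not compared this step with the journal version. The argument above confirms that the theorem is correct as stated for all $r$ and $s$.

Finally, our count depends on having exactly one more vertex than there are labels. On $r^2+1$ vertices, a graph $G$ with $G\arrows(P_r,P_r)$ needs $(\frac12-o(1))r^4$ edges~\cite{BCHL}, while $O(r^3(\log r)^3)$ edges suffice when $4r^2$ vertices are allowed~\cite{size}. One may ask whether minimal labelings can help to determine the number of edges needed between these two extremes.

\begin{thebibliography}{9}

\bibitem{size}
J.~Balogh, F.~C. Clemen, E.~Heath, and M.~Lavrov.
\newblock Ordered size Ramsey number of paths.
\newblock {\em Discrete Appl. Math.}, 276:13--18, 2020.

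\bibitem{BCHL}
J.~Balogh, F.~C. Clemen, E.~Heath, and M.~Lavrov.
\newblock A strengthening of the Erd\H{o}s--Szekeres Theorem.
\newblock {\em European J. Combin.}, 101:103456, 2022. arXiv:2006.03703.

\bibitem{DDSZ}
G.~Dam\'asdi, Z.~Dong, M.~Scheucher, and J.~Zeng.
\newblock Saturation results around the Erd\H{o}s--Szekeres problem.
\newblock {\em arXiv:2312.01223}, 2023.

\bibitem{ESz}
P.~Erd\H{o}s and G.~Szekeres.
\newblock A combinatorial problem in geometry.
\newblock {\em Compos. Math.}, 2:463--470, 1935.

\bibitem{MS}
G.~Moshkovitz and A.~Shapira.
\newblock Ramsey theory, integer partitions and a new proof of the Erd\H{o}s--Szekeres theorem.
\newblock {\em Adv. Math.}, 262:1107--1129, 2014.

\bibitem{PPW}
X.~P\'erez-Gim\'enez, P.~Pra\l{}at, and D.~B. West.
\newblock On-line size Ramsey number for monotone $k$-uniform ordered paths with uniform looseness.
\newblock {\em European J. Combin.}, 92:103242, 2021.

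\bibitem{Se}
A.~Seidenberg.
\newblock A simple proof of a theorem of Erd\H{o}s and Szekeres.
\newblock {\em J. London Math. Soc.}, 34:352, 1959.

\end{thebibliography}

\end{document}
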